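\documentclass[preprint,aps,amssymb]{revtex4}
\usepackage{amsmath}

\def\nbar{{\bar n}}
\def\Ybar{{\bar Y}}
\def\wbar{{\bar w}}
\def\obar{{\bar\omega}}
\def\St{{\tilde S}}
\def\calU{{\cal U}}
\def\calF{{\cal F}}
\def\calC{{\cal C}}

\begin{document}

\title{Drell-Yan soft function near end-point:\\ absence of odd power corrections to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The soft function of the Drell-Yan process is studied with its full dependence on an infrared scale $m$, which may be as large as the final-state energy $Q(1-z)\sim Q/N$.
The scale enters through propagator masses, for example by the Higgs mechanism in a non-Abelian gauge theory.
It is proved that, at every order in $\alpha_s$, the soft function contains only even powers of $Nm/Q$ times logarithms, and that the series converges for all values of $Nm/Q$.
The reason is that no graph generates an intermediate scale.
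In unbroken QCD the same argument excludes the linear renormalon from soft graphs with any number of fermion-loop chains.
\end{abstract}

\maketitle

\section{Introduction}

The Drell-Yan (DY) process near its end-point $z\to1$ is the simplest hadronic collision in which soft radiation is resolved.
Its moments of order $N\sim1/(1-z)$ factorize into hard, collinear and soft parts \cite{Sterman,KM,BNX}.
The soft part is a vacuum matrix element of light-like Wilson lines, with natural scale $Q/N$.
\par
Two questions can be asked about this soft function.
The first concerns its logarithms.
Lee \cite{Lee} considered the region $Q(1-z)\sim\Lambda$ in soft-collinear effective theory, where $\Lambda$ is the hadronic scale.
Working without an intermediate scale, he obtained the soft function and its evolution at one loop; see also \cite{Fleming}.
The gluons in \cite{Lee} are massless, so $\Lambda$ itself does not appear in the answer.
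The massless soft function is now known at three loops \cite{three}, and four-loop work is under way \cite{four}.
\par
The second question is how the soft function depends on $\Lambda$.
In the region of \cite{Lee}, all powers of $N\Lambda/Q$ are equally important.
Resummation formulas first suggested a linear term \cite{KS}.
Beneke and Braun \cite{BB} showed that it is absent for one massive gluon, or one renormalon chain, and the cancellation extends to the Abelian theory \cite{ASZ}.
Korchemsky \cite{Korchemsky} argued that it could return in non-Abelian graphs from order $\alpha_s^2$, through initial-state interactions.
He proposed to test this with a gluon mass or with several chains.
The reviews \cite{reviews} list the non-Abelian case as open.
\par
The closest all-order statement is due to Laenen, Sterman and Vogelsang \cite{LSV}.
They found only even powers from the region where the total momentum of a web is small.
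This leaves open what soft subintegrations inside a hard web can do, as explained in Sec.~VI.
The recent general criteria for linear corrections apply to a single gluon \cite{Caola}.
To go further, Fontes, Horstmann, Melnikov and Tagliabue \cite{Fontes1} gave the gluon a gauge-invariant mass by the Higgs mechanism.
They showed that linear terms cancel through two loops in heavy-quark pair production by a neutral current \cite{Fontes2}.
\par
In this paper the second question is answered at every order of perturbation theory.
Let $m$ be the mass that plays the role of $\Lambda$, and let $\lambda=N^2m^2/Q^2$.
We prove that the $L$-loop soft function has the exact form
\begin{equation}
\St^{(L)}=\sum_{l=0}^{l_L}\ln^l\lambda\sum_{j=j_L}^{\infty}S_{jl}\,\lambda^j~,
\qquad |S_{jl}|\le\frac{C_L^{\,j}}{(j!)^2}\quad(j\ge1)~,
\label{main}
\end{equation}
where $j$ runs over {\em integers} and $l_L$, $j_L$, $C_L$ are finite.
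There is thus no term linear in $Nm/Q$, nor any other odd power.
The series converges for all $\lambda>0$, so Eq.~(\ref{main}) also holds when $Q(1-z)\sim m$.
It is valid graph by graph, for any gauge group and color representation.
\par
Several of the tools are known.
A parametric representation without cuts was given by Liu \cite{Liu} for the transverse-momentum soft factor with an imaginary time separation.
We also use the geometric approach to regions and sectors \cite{geometry}, and Mellin transforms of nonvanishing polynomials \cite{NP}.
Spanning trees have been used to classify the regions of massless amplitudes at all orders \cite{Ma1,Ma2}.
Those classifications do not cover massive propagators, for which intermediate ``semihard'' modes do occur in other kinematics \cite{Ma1}.
The new step here is to show that the scalings of every DY soft graph are governed by a partial order, which forces them to be integral.
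\par
Section II fixes the definitions.
In Sec.~III each graph is written as an integral whose polynomials cannot vanish.
Its scalings are classified in Sec.~IV, and Eq.~(\ref{main}) is derived in Sec.~V together with its analog for renormalon chains.
Section VI contains a one-loop check, a comparison with earlier arguments, and the conclusions.

\section{Preliminary}
\subsection{Kinematics}

We use light-like vectors with $n\cdot\nbar=2$, and write $p^+=n\cdot p$, $p^-=\nbar\cdot p$.
The incoming partons have $p_1^+=Q/z_1$ and $p_2^-=Q/z_2$, with $z=z_1z_2$.
Near the end-point the radiation carries $p_X^+\simeq Q(1-z_1)$ and $p_X^-\simeq Q(1-z_2)$.
The weight $z_1^{N_1}z_2^{N_2}$ of a double moment then becomes $\exp(-ap_X^+-bp_X^-)$, where
\begin{equation}
a=\frac{N_1}{Q}~,\qquad b=\frac{N_2}{Q}~,\qquad \lambda\equiv m^2ab~.
\end{equation}
The inclusive moments have $N_1=N_2=N$, while $N_1\ne N_2$ describes the rapidity distribution.
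The soft function is
\begin{equation}
\St(a,b)=\frac{1}{N_c}{\rm Tr}\,\langle0|\,\bar{\bf T}[Y^\dagger\Ybar](x)~{\bf T}[\Ybar^\dagger Y](0)\,|0\rangle~,
\qquad x=-i(an+b\nbar)~.
\label{S}
\end{equation}
It is the double Laplace transform of the distribution in $p_X^\pm$ studied in \cite{Lee}.
The incoming Wilson line is
\begin{equation}
Y(x)=P\exp\left[ig\int_0^\infty ds~e^{-\delta s}\,n\cdot A(x-sn)\right]~,
\end{equation}
and $\Ybar$ is obtained by $n,s,\delta\to\nbar,t,\bar\delta$.

\subsection{Infrared scale and regulators}

We work in 't~Hooft-Feynman gauge in $d=4-2\epsilon$ dimensions.
A propagator $e$ has squared mass $r_em^2$ with fixed $r_e\ge0$, so massless lines are allowed.
Vertices and numerators are Lorentz-covariant polynomials in the momenta, and their dimensionful coefficients scale with $m$.
This covers the Higgs model of \cite{Fontes1} with massless quarks.
It also covers QCD itself, with a quark of mass $m$ in the loops.
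\par
For $m\ne0$ there are rapidity divergences, regulated by $\delta$ and $\bar\delta$ as in \cite{ESV}.
As usual, $\St^{(L)}$ means the part of the order-$\alpha_s^L$ term that contains no power of $\delta$ or $\bar\delta$ when they tend to zero.
Equation (\ref{main}) will be shown for each coefficient of the expansion in $\epsilon$.
The $S_{jl}$ are polynomials in $\ln(\mu^2ab)$, $\ln(\delta a)$ and $\ln(\bar\delta b)$.
\par
Divergent parametric integrals are defined in the standard way, by continuation in their exponents.
The continuation may be done separately in each sector of the integration domain.

\section{Soft Wilson lines}

Write the position of a gluon attachment as $x_i=-i(U_in+V_i\nbar)$, so that
\begin{equation}
-(x_i-x_j)^2=4(U_i-U_j)(V_i-V_j)~.
\end{equation}
On the four lines of Eq.~(\ref{S}) the coordinates $(U,V)$ are
\begin{equation}
Y:~(-\omega s,0)~,\quad \Ybar^\dagger:~(0,-\omega t)~,\quad
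Y^\dagger:~(a+\obar s',b)~,\quad \Ybar:~(a,b+\obar t')~,
\end{equation}
with $\omega=i$ and $\obar$ its complex conjugate.
The product $(U_i-U_j)(V_i-V_j)$ is zero for two points on the same line.
For the six pairs of different lines it equals
\begin{align}
&-\omega^2st~, && (a+\omega s+\obar s')\,b~, && (a+\omega s)(b+\obar t')~,\nonumber\\
&-\obar^2s't'~, && a\,(b+\omega t+\obar t')~, && (a+\obar s')(b+\omega t)~.
\label{pairs}
\end{align}
All of these have nonnegative real part.
\par
Consider first a graph with Euclidean attachment points.
Each propagator is
\begin{equation}
\Delta_e(x)=(4\pi)^{-d/2}\int_0^\infty dc_e~c_e^{d/2-2}
\exp\left[\frac{c_ex^2}{4}-\frac{r_em^2}{c_e}\right]~.
\end{equation}
The inverse Schwinger parameter $c_e$ measures the virtuality of the line.
Let $G$ be the connected graph obtained by erasing the Wilson lines and merging all attachment points into one vertex.
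An oriented cycle $\gamma$ of $G$ is either a closed loop of the original graph or a path between attachments $i$ and $j$.
Set $U(\gamma)=0$ in the first case and $U(\gamma)=U_i-U_j$ in the second, and define $V(\gamma)$ likewise.
Both are linear under addition of cycles.
\par
By the all-minors matrix-tree theorem \cite{Chaiken}, the Gaussian integral over the internal vertices gives $\calU^{-d/2}e^{-F}$, with
\begin{equation}
F=\frac{\calF}{\calU}~,\qquad \calU=\sum_Tc^T~,\qquad
\calF=\sum_Hc^H\,U(\gamma_H)V(\gamma_H)~.
\label{UF}
\end{equation}
Here $c^T=\prod_{e\in T}c_e$, and $T$ runs over the spanning trees of $G$.
The second sum is over connected spanning subgraphs $H$ with exactly one cycle $\gamma_H$.
Derivatives at the vertices only add a polynomial in $c_e,U_i,V_i$ and an integer power of $1/\calU$.
\par
The same expression describes Eq.~(\ref{S}), including the sum over cuts (compare \cite{Liu}).
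To see this, give the attachments small distinct transverse displacements, and infinitesimal imaginary times that follow the order of the operators.
Then increase all $s$ and $t$ from zero.
The starting configuration is Euclidean in the frame $a=b$.
Along the way the points stay in the tube where the Wightman function is analytic.
By Eq.~(\ref{pairs}) they also satisfy ${\rm Re}[-(x_i-x_j)^2]>0$.
The parametric integral is analytic there, because $F$ is a nonnegative combination of these distances.
The two functions therefore agree, and the displacements can be removed in the regulated integral.
The result does not depend on the operator order inside ${\bf T}$ or $\bar{\bf T}$.
\par
For $\omega=i$ the terms of $\calF$ can still cancel one another.
To prevent this, rotate $s,t\to e^{-i\theta}s,\,e^{-i\theta}t$ and $s',t'\to e^{i\theta'}s',\,e^{i\theta'}t'$ at fixed $c_e$.
For $0\le\theta,\theta'\le\pi/6$ every monomial in Eq.~(\ref{pairs}) keeps a nonnegative real part, and the damping factors still decay.
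The rotation is thus allowed by Cauchy's theorem.
At $\theta=\theta'=\pi/6$ it amounts to the replacement
\begin{equation}
\omega=e^{i\pi/3}~,\qquad -\omega^2=\obar~.
\end{equation}
{\em Every coefficient of $\calF$ is now $1$ or $e^{\pm i\pi/3}$.}
Hence $|\arg\calF|\le\pi/3$, and $|\calF|$ is comparable to its largest monomial everywhere.
In particular, no Coulomb or Glauber pinch can hide inside the integration domain.
If $\calF$ vanishes identically, each connected piece of the graph touches only one line, and the graph is zero because $n^2=\nbar^2=0$.
\par
From now on $s_i$ and $t_j$ include the primed variables.
The damping factor has become $e^{-\delta\Sigma-\bar\delta\bar\Sigma}$, with $\Sigma=\sum_ie^{\mp i\pi/6}s_i$ and $\bar\Sigma=\sum_je^{\mp i\pi/6}t_j$.
We split the integral according to the complete ordering of the $s_i$ and of the $t_j$, and denote the corresponding step functions by $\Theta$.
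\par
Next rescale $s\to as$, $t\to bt$ and $c\to c/(ab)$.
By boost invariance, each term of the numerator times the measure has equal degrees in $(a,s_i)$ and in $(b,t_j)$.
The rescaling therefore produces an integer power of $ab$, besides $(\mu^2ab)^{L\epsilon}$.
Since $\St$ is dimensionless, the explicit masses turn it into an integer power of $\lambda$.
Finally we insert
\begin{equation}
e^{-\delta a\Sigma}=\int\frac{dw}{2\pi i}~\Gamma(w)(\delta a\Sigma)^{-w}~,
\label{damp}
\end{equation}
and its barred counterpart.
Every graph is reduced to finitely many integrals
\begin{equation}
I(\lambda;\nu)=\int\prod_\xi d\xi~\xi^{\nu_\xi-1}~\Theta~
\calU^{-\nu_0}\,\Sigma^{-w}\,\bar\Sigma^{-\wbar}~e^{-F-\lambda M}~,
\qquad M=\sum_e\frac{r_e}{c_e}~.
\label{I}
\end{equation}
Here $\xi$ runs over $c_e,s_i,t_j$, and $F$ is taken at $a=b=1$.
The factor with $\Sigma$ or $\bar\Sigma$ is omitted if the sum is empty.
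The symbol $\nu$ collects all exponents, including $w$ and $\wbar$, and we treat them as independent complex variables.
At the physical point $\nu^*$, where $d=4$ and $w=\wbar=0$, {\em all of them are integers}.

\section{Absence of intermediate scales}

Integer exponents alone do not exclude odd powers of $m$.
A region with virtualities $c_e\sim m/\sqrt{ab}$, the geometric mean of the two scales, could produce $\sqrt\lambda$.
We now show that no graph has such a region.
\par
Restore $a$, $b$ and $m$.
Let $\sigma$ denote any of $a,s_i$, and $\tau$ any of $b,t_j$.
Introduce the logarithmic coordinates
\begin{equation}
h_\sigma=\ln(m\sigma)~,\qquad h_\tau=-\ln(m\tau)~,\qquad \ell_e=\ln(c_e/m^2)~.
\end{equation}
We call $h_\sigma$ and $h_\tau$ heights.
A boost shifts all heights equally, and $\ln\lambda=h_a-h_b$.
For a cycle $\gamma$ define
\begin{equation}
h^U(\gamma)=\max\{h_\sigma:\sigma\mbox{ occurs in }U(\gamma)\}~,\qquad
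h^V(\gamma)=\min\{h_\tau:\tau\mbox{ occurs in }V(\gamma)\}~,
\end{equation}
with the values $-\infty$ and $+\infty$, respectively, for empty sets.
We write $\ell(H)=\sum_{e\in H}\ell_e$, and similarly for other edge weights.
\par
Fix a spanning tree $T$.
Let $K_T$ be the cone in which $c^T$ is the largest monomial of $\calU$ and the exponential gives no suppression.
It is defined by the orderings $\Theta$ together with
\begin{subequations}
\label{K}
\begin{align}
\ell(T')&\le\ell(T) &&\mbox{for all spanning trees }T'~,\label{Ka}\\
\ell(H)-\ell(T)&\le h^V(\gamma_H)-h^U(\gamma_H) &&\mbox{for all }H~,\label{Kb}\\
0&\le\ell_e &&\mbox{for massive }e~.\label{Kc}
\end{align}
\end{subequations}
An edge $f\notin T$ is called a chord, and $\gamma_f$ is the unique cycle in $T\cup f$.
The central claim is the following.
\par
{\em A point satisfies Eq.~(\ref{K}) if and only if one can write $\ell_e=p_e-q_e$ for all edges, with}
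\begin{subequations}
\label{O}
\begin{align}
q_e\le q_f~,\quad & p_f\le p_e &&\mbox{for chords $f$ and tree edges }e\in\gamma_f~,\label{Oa}\\
h^U(\gamma_f)\le q_f~,\quad & p_f\le h^V(\gamma_f) &&\mbox{for chords }f~,\label{Ob}\\
& q_e\le p_e &&\mbox{for massive }e~.\label{Oc}
\end{align}
\end{subequations}
One may picture $k_e^+=me^{-q_e}$ and $k_e^-=me^{p_e}$ as the light-cone momenta of the line, but the proof does not rely on this.
The conditions (\ref{Kc}) and (\ref{Oc}) are identical, so only the others need attention.
We use the familiar fact that $T$ has maximal weight exactly when no chord $f$ is heavier than a tree edge on $\gamma_f$.
\par
Suppose first that Eq.~(\ref{O}) holds.
By Eq.~(\ref{Oa}), $T$ has maximal weight for both $p$ and $-q$, which gives Eq.~(\ref{Ka}).
The cycle $\gamma_H$ is a signed sum of the $\gamma_f$ over its chords.
One of these chords must therefore have $h^V(\gamma_f)\le h^V(\gamma_H)$.
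Since $H\setminus f$ is a spanning tree,
\begin{equation}
p(H)=p(H\setminus f)+p_f\le p(T)+h^V(\gamma_H)~.
\end{equation}
In the same way $-q(H)\le-q(T)-h^U(\gamma_H)$.
The sum of the two inequalities is Eq.~(\ref{Kb}).
\par
Conversely, suppose that Eq.~(\ref{K}) holds.
Call a chord $f$ and a tree edge $e$ adjacent if $e\in\gamma_f$.
Then $\ell_f\le\ell_e$ by Eq.~(\ref{Ka}).
We first show that every walk $f_0,e_1,f_1,\ldots,e_k,f_k$ through adjacent edges obeys
\begin{equation}
\Phi\equiv h^U(\gamma_{f_k})-h^V(\gamma_{f_0})+\sum_{i=0}^k\ell_{f_i}-\sum_{i=1}^k\ell_{e_i}\le0~.
\label{Phi}
\end{equation}
Assume the contrary, and take a shortest walk with $\Phi>0$.
A consecutive block of even length consists of adjacent pairs, so deleting it cannot lower $\sum\ell_f-\sum\ell_e$.
Minimality then has three consequences.
\begin{enumerate}
\item No edge is repeated, and $e_i$ lies on $\gamma_{f_j}$ only for $j=i-1$ and $j=i$.
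Otherwise an inner block could be deleted.
\item $h^V(\gamma_{f_j})>h^V(\gamma_{f_0})$ for $j>0$.
Otherwise the walk could start at $f_j$.
\item $h^U(\gamma_{f_j})<h^U(\gamma_{f_k})$ for $j<k$.
Otherwise the walk could end at $f_j$.
\end{enumerate}
Now put
\begin{equation}
H=\left(T\cup\{f_0,\ldots,f_k\}\right)\setminus\{e_1,\ldots,e_k\}~.
\end{equation}
A cycle in $H$ is a combination $\sum_j\alpha_j\gamma_{f_j}$ from which every $e_i$ cancels.
By the first property this means $\alpha_i=\pm\alpha_{i-1}$, with definite signs.
Thus $H$ has exactly one cycle, $\gamma_H=\sum_j\pm\gamma_{f_j}$.
Since $H$ has $|T|+1$ edges, it is connected and spanning.
\par
By the second property, the variable that determines $h^V(\gamma_{f_0})$ occurs in no other $V(\gamma_{f_j})$.
It cannot cancel, so $h^V(\gamma_H)=h^V(\gamma_{f_0})$.
The third property gives $h^U(\gamma_H)=h^U(\gamma_{f_k})$ in the same way.
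Equation (\ref{Kb}) for this $H$ is then precisely $\Phi\le0$, a contradiction.
\par
It remains to construct $q$.
Give a step $f\to e$ the length $0$ and a step $e\to f$ the length $\ell_e-\ell_f\ge0$.
Let ${\rm dist}$ be the shortest distance, infinite if no walk exists.
For every edge $e'$ define
\begin{equation}
q_{e'}=\min\left\{\max_\sigma h_\sigma~,~~\min_{f\notin T}\left[h^V(\gamma_f)-\ell_f+{\rm dist}(f,e')\right]\right\}~,
\qquad p_{e'}=q_{e'}+\ell_{e'}~.
\end{equation}
The triangle inequality gives $q_e\le q_f$ and $q_f\le q_e+\ell_e-\ell_f$ for adjacent edges, which is Eq.~(\ref{Oa}).
The term $f=e'$ gives $p_f\le h^V(\gamma_f)$.
The remaining condition $h^U(\gamma_f)\le q_f$ follows from Eq.~(\ref{Phi}).
This proves the claim.
\par
Count $p_e$ and $q_e$ among the heights.
Then Eq.~(\ref{O}) and the orderings $\Theta$ only say that certain heights do not exceed certain others.
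Cones of this kind have very simple generators \cite{Stanley}.
If a solution ${\bf h}$ takes the distinct values $v_0<v_1<\cdots$, then
\begin{equation}
{\bf h}=v_0\,{\bf 1}+\sum_{i\ge1}(v_i-v_{i-1})\,{\bf 1}_{\{h\ge v_i\}}~,
\label{layer}
\end{equation}
and each indicator vector on the right is again a solution.
The vector ${\bf 1}$ is the boost, which we fix by $h_a=0$.
We conclude that {\em the cone $K_T\cap\{h_a=0\}$ is generated by finitely many integer vectors, each of which has}
\begin{equation}
\beta\equiv h_b-h_a\in\{0,1,-1\}~,\qquad \ell_e\in\{0,1,-1\}~.
\label{beta}
\end{equation}
\par
The generators with $\beta=1$ describe the limit $\lambda\to0$.
Along them
\begin{equation}
c_e\sim\frac{1}{ab}~,\qquad m^2~,\qquad\mbox{or}\qquad m^4ab~,
\end{equation}
where the last value is possible only for a massless line.
The intermediate virtuality $m/\sqrt{ab}=mQ/N$ does not occur on any generator, whatever the number of loops.

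\section{Power expansion}
\subsection{Sectors}

We return to Eq.~(\ref{I}).
If $M=0$ it does not depend on $\lambda$, so assume that some line is massive.
Divide the domain according to the largest monomials $c^T$ of $\calU$, $\varphi$ of $\calF$, and $1/c_{e_0}$ of $M$.
Extract an overall scale by $c\to\rho c$, with $c_{e_0}=1$.
The measure scales as $\rho^\kappa$, where $\kappa=\sum_e\nu_e-|T|\nu_0$, and
\begin{equation}
\int_0^\infty d\rho~\rho^{\kappa-1}e^{-\rho F-\lambda M/\rho}
=F^{-\kappa}\int\frac{d\zeta}{2\pi i}~\Gamma(\zeta)\Gamma(\zeta+\kappa)(\lambda FM)^{-\zeta}~.
\end{equation}
\par
The logarithms of the remaining $D$ variables fill a cone $\calC$.
Given a point of $\calC$, multiply $b=1$ and all $t_j$ by $c^T/\varphi$, and set $m=1$.
Since $\calF$ is linear in $(b,t_j)$, this maps $\calC$ one-to-one onto the face of $K_T\cap\{h_a=0\}$ on which $\ell_{e_0}=0$ and $\varphi=c^T$.
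The inverse map, $\ln t_j\to\ln t_j-\ln b$, has integer coefficients.
A face is generated by those generators that lie in it.
By Eq.~(\ref{beta}), $\calC$ is therefore generated by integer vectors $R_k$ on which $\ln(\varphi/c^T)$ takes the values $\beta_k\in\{0,\pm1\}$.
\par
Triangulate $\calC$ using only these vectors.
In each simplicial cone put
\begin{equation}
(\ln c,\ln s,\ln t)=-\sum_{k=1}^DR_k\ln y_k~,\qquad 0<y_k\le1~.
\end{equation}
Because the $R_k$ are integral, each of $\calU,\calF,M,\Sigma,\bar\Sigma$ becomes its largest monomial times a {\em polynomial} in $y$.
By Sec.~III these polynomials have positive real part on the closed cube.
In particular,
\begin{equation}
FM=\chi(y)\prod_ky_k^{-\beta_k}~,\qquad |\arg\chi|\le\pi/3~,
\end{equation}
with $\chi$ analytic and nonzero on the cube.
The sector contributes
\begin{eqnarray}
I_{\rm sec}&=&\int_{{\rm Re}\,\zeta=\zeta_0}\frac{d\zeta}{2\pi i}~
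\Gamma(\zeta)\Gamma(\zeta+\kappa)\,\lambda^{-\zeta}J(\zeta)~,\nonumber\\
J(\zeta)&=&\int_{[0,1]^D}\prod_kdy_k~y_k^{A_k+\beta_k\zeta-1}~W(y)\,\chi(y)^{-\zeta}~.
\label{sec}
\end{eqnarray}
Here $W$ is a constant times a product of powers of the five polynomials, and the $A_k$ are linear forms in $\nu$ with integer coefficients.
The forms $A_1,\ldots,A_D,\kappa$ are independent, since the $R_k$ and the direction of $\rho$ form a basis.
We may thus start from ${\rm Re}\,\kappa>0$ and ${\rm Re}\,A_k>\zeta_0>0$, where all integrals converge absolutely.

\subsection{Convergent series}

For an analytic function $\psi$ and small $r>0$,
\begin{equation}
\int_0^1dy~y^{B-1}\psi(y)=\int_r^1dy~y^{B-1}\psi(y)
+\frac{1}{e^{2\pi iB}-1}\oint_{|y|=r}dy~y^{B-1}\psi(y)~,
\label{circle}
\end{equation}
with $0\le\arg y\le2\pi$ on the circle.
This is checked term by term in the Taylor series of $\psi$.
The right side is meromorphic in $B$, with at most simple poles at $B=0,-1,\ldots$.
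Applying it to each $y_k$, with $B_k=A_k+\beta_k\zeta$, continues $J$ to all $\zeta$ and $\nu$.
\par
If $B$ stays a fixed distance from the integers, $|y^B/(e^{2\pi iB}-1)|$ is bounded on the circle by a constant times $r^{{\rm Re}B}$.
Choose $r$ so small that $|\arg\chi|<\pi/2$ on all contours, and that the polynomials belonging to $\Sigma$ and $\bar\Sigma$ have phases smaller than $\pi/4$ in magnitude.
Away from integer $B_k$ we then have
\begin{equation}
|J|\le C\exp\left[C|{\rm Re}\,\zeta|+\frac{\pi}{2}|{\rm Im}\,\zeta|
+\frac{\pi}{4}|{\rm Im}\,w|+\frac{\pi}{4}|{\rm Im}\,\wbar|\right]~.
\label{bound}
\end{equation}
The constant $C$ is uniform when ${\rm Re}\,w$, ${\rm Re}\,\wbar$ and the other exponents are bounded.
\par
Take generic $\nu$ and $\zeta_0$.
On the line ${\rm Re}\,\zeta=\zeta_0-j$ with integer $j\ge1$, the recurrence and Stirling's formula for the Gamma function give
\begin{equation}
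|\Gamma(\zeta)\Gamma(\zeta+\kappa)|\le\frac{C^j}{(j!)^2}\,(1+|{\rm Im}\,\zeta|)^C\,e^{-\pi|{\rm Im}\,\zeta|}~.
\label{gamma}
\end{equation}
The contour in Eq.~(\ref{sec}) can therefore be moved to this line.
The remaining integral tends to zero as $j\to\infty$, for {\em every} $\lambda>0$.
The poles that are crossed come from the two Gamma functions and from the variables with $\beta_k=1$.
Summing their residues,
\begin{equation}
I_{\rm sec}=\sum_\eta\lambda^{\eta(\nu)}\sum_{j=0}^\infty E_{\eta j}(\nu)\,\lambda^j~,
\qquad \eta\in\{0,\kappa\}\cup\{A_k:\beta_k=1\}~.
\label{series}
\end{equation}
This is where Sec.~IV is needed.
A generator with $\beta_k=2$ would have given the powers $\lambda^{(A_k+j)/2}$.
\par
The same estimates on a small circle around each pole give $|E_{\eta j}|\le C^j/(j!)^2$ for $j\ge1$, locally uniformly in generic $\nu$.
Hence Eq.~(\ref{series}) is also the continuation of $I_{\rm sec}$ in $\nu$.
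The singularities of $E_{\eta j}$ come only from the Gamma functions and from the denominators in Eq.~(\ref{circle}), evaluated at $\zeta=-\eta-j$.
Each of these factors has at most a simple pole where a linear form in $\nu$ is an integer, and the forms do not depend on $j$.
\par
It follows that there is a finite product $\Pi$ of linear forms in $\nu-\nu^*$ such that all $\Pi E_{\eta j}$ are holomorphic near $\nu^*$.
By Cauchy's formula on a torus that avoids $\Pi=0$, each of their Taylor coefficients obeys the same factorial bound in $j$.
Finally, $\eta(\nu^*)$ is an integer, and expanding $\lambda^{\eta(\nu)}$ about $\nu^*$ only adds powers of $\ln\lambda$.
Thus {\em every Taylor coefficient of $\Pi I_{\rm sec}$ at $\nu^*$ has the form of Eq.~(\ref{main}).}

\subsection{Removal of the regulators}

We now restore the integrals over $w$ and $\wbar$ of Eq.~(\ref{damp}).
The factors $\Gamma(w)\Gamma(\wbar)$ fall faster than Eq.~(\ref{bound}) grows.
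The triple Mellin integrand therefore decays exponentially in all imaginary directions, and its contours may be shifted.
The expansion at small $\delta$ and $\bar\delta$ is a sum of residues in $w$ and $\wbar$.
The terms without a power of $\delta$ or $\bar\delta$ come from the poles that approach $w=\wbar=0$ at the physical point.
\par
Take these residues, and expand in the remaining exponents and in $\epsilon$.
All denominators are products of linear forms, so each coefficient is a finite combination of Taylor coefficients of $\Pi I_{\rm sec}$ at $\nu^*$.
The factors $(\delta a)^{-w}$, $(\bar\delta b)^{-\wbar}$ and $(\mu^2ab)^{L\epsilon}$ supply the logarithms listed in Sec.~II.
At each order there are finitely many graphs, numerator terms and sectors.
This completes the proof of Eq.~(\ref{main}).
\par
If analytic rapidity regulators are used instead of $\delta$ and $\bar\delta$, by shifting the exponents of $s_i$ and $t_j$, the result follows directly from Eq.~(\ref{series}).
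Functions of the form (\ref{main}) are closed under sums and products.
The statement thus survives $\overline{\rm MS}$ renormalization and holds for $\ln\St$ as well.
It also survives division by the collinear overlaps $\St(a,0)$ and $\St(0,b)$.
Indeed, by boost invariance $\St(a,0)$ depends on $a$ only through $\delta a$ and $\bar\delta/(m^2a)$.
A term with no power of the regulators then has no power of $a$.

\subsection{Renormalon chains}

In massless QCD the scale $\Lambda$ is probed by chains of fermion loops.
In Borel space, a chain multiplies the gluon propagator $e$ by $(-k^2)^{-u_e}$, up to a regular factor.
In Eq.~(\ref{I}) this shifts $\nu_e\to\nu_e-u_e$.
We set $M=0$ and omit the damping factors, as is usual in the massless theory.
A linear power correction would require a singularity at $\sum_eu_e=1/2$.
\par
The integral over $\rho$ now gives $\Gamma(\kappa)F^{-\kappa}$, and we fix the scale by $\varphi=c^T$.
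The cone $\calC$ is then a face of $K_T\cap\{h_a=h_b=0\}$.
Without Eq.~(\ref{Oc}), the relations among $(q_e,h_\sigma)$ decouple from those among $(p_e,h_\tau)$.
Equation (\ref{layer}) can be applied to each set separately, with $h_a$ and $h_b$ as their zero levels.
Each generator then moves a subset of only one set, by a common amount $+1$ or $-1$.
\par
The nonzero $\ell_e$ of a generator are therefore all equal to $+1$ or all equal to $-1$.
So each $A_k$, and also $\kappa$, depends on the Borel parameters only through $\pm\sum_{e\in E'}u_e$, for some set of edges $E'$.
By Eq.~(\ref{circle}), after expansion in the other regulators the graph can have poles only at
\begin{equation}
\sum_{e\in E'}u_e\in\mathbb{Z}~,\qquad E'\mbox{ a nonempty set of chains}~.
\label{borel}
\end{equation}
There is no singularity for $u_e>0$ and $\sum_eu_e<1$.
No soft graph has a linear renormalon, for any number of chains and of non-Abelian vertices.

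\section{Discussions and conclusions}

The one-loop soft function provides a check.
Its dependence on both $a$ and $b$ comes from the exchange between $Y$ and $\Ybar$ and from the mirror graph.
The representation of Sec.~III gives
\begin{eqnarray}
ab\,\frac{\partial^2\St^{(1)}}{\partial a\,\partial b}
&=&\frac{\alpha_sC_F}{\pi}~ab\,\frac{\partial^2}{\partial a\,\partial b}
\int_0^\infty ds\,dt\,dc~e^{-c(a+\omega s)(b+\obar t)-m^2/c}\nonumber\\
&=&\frac{\alpha_sC_F}{\pi}\int_0^\infty d\rho~e^{-\rho-\lambda/\rho}
=\frac{\alpha_sC_F}{\pi}~2\sqrt\lambda\,K_1(2\sqrt\lambda)\nonumber\\
&=&\frac{\alpha_sC_F}{\pi}\left\{1+\sum_{j=1}^\infty
\frac{\lambda^j}{j!\,(j-1)!}\left[\ln\lambda-\psi(j)-\psi(j+1)\right]\right\}~,
\end{eqnarray}
where $\psi$ is now the digamma function.
The usual cut calculation gives
\begin{equation}
\frac{\alpha_sC_F}{\pi}~ab\int_0^\infty dk^+dk^-~\theta(k^+k^--m^2)\,e^{-ak^+-bk^-}~,
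\end{equation}
which is the same function.
At $\lambda=0$ we recover the double logarithm $(\alpha_sC_F/2\pi)\ln^2(\mu^2ab\,e^{2\gamma_E})$ of \cite{Lee}.
The first correction is quadratic in $Nm/Q$, as found in \cite{BB}.
The coefficients also show that the factorial decay in Eq.~(\ref{main}) cannot be improved.
\par
It is instructive to compare with \cite{LSV}.
There the $N$ dependence of $\ln\St$ is an integral $\int dk^2\,{\cal W}(k^2)K_0(2Nk/Q)$, where $k^2=k^+k^-$ refers to the total momentum of a web.
The expansion of $K_0$ has only even powers, and this settles the region of small $k$.
But a soft gluon inside a hard web could give ${\cal W}$ a tail $m/k^3$ at $k\gg m$.
Such a tail would contribute $2\pi Nm/Q$, although the kernel is even.
Equation (\ref{main}) excludes this possibility.
\par
The initial-state interactions considered in \cite{Korchemsky} are part of Eq.~(\ref{S}).
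For light-like lines, Eqs.~(\ref{main}) and (\ref{borel}) show that neither of the two tests proposed there yields a linear term, at two loops or at any higher order.
\par
That the lines are light-like is essential, since it makes $\calF$ bilinear in two separate sets of variables.
For a time-like line $F$ contains $c_es^2$.
Then $\ell_e=1$ goes with $\ln s=-1/2$, and odd powers can appear.
This is the case for the pole mass \cite{Fontes1}, and for the separate contributions that cancel in \cite{Fontes2}.
In the DY soft function no cancellation between graphs is needed.
\par
Two limitations should be stated.
First, the result holds order by order in $\alpha_s$, with masses or chains as the probe of long distances.
It is not a nonperturbative theorem about confining QCD.
Second, it concerns the soft function.
Its application to the cross section relies on the standard factorization, in which this function carries the corrections $(N\Lambda/Q)^k$ \cite{KS,BB,Korchemsky}.
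Terms with additional powers of $1/N$, and interactions outside the Wilson-line factor, have not been studied here.
\par
To summarize, the one-loop massless description of the DY end-point has been extended to a statement about all loops and all powers of the infrared scale.
No intermediate scale is generated in the soft function.
Its expansion contains only even powers of $Nm/Q$ times logarithms, and it converges even when $Q(1-z)$ is of order $m$.

\end{document}
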